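\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vcd}[2]{\dim_{\mathrm{VC}}(#1\,|\,#2)}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\re}{Re}

\title{Bohr uniform continuity of VC-bounded convolutions\\ does not need chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sisask proved that if the translates of a set $A$ in a finite abelian group cut out a family of bounded VC-dimension on a large set $B$, then $\mu_B*1_{-A}$ is uniformly almost-periodic along a Bohr set of small rank. His proof rests on the optimal uniform law of large numbers, and through it on chaining and a packing lemma. We give a short proof, with the same bounds, that does not need this law. Beyond basic Fourier analysis, the only result quoted is the Sauer--Shelah lemma. The key observation is that the samples behind successive steps of a random walk can be pooled into one larger sample.

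Separately, we give a short self-contained proof of Sisask's companion theorem for arbitrary groups.
\end{abstract}

\section{Introduction}

A convolution of two large subsets of a group is nearly invariant under many translations, as long as the error is measured in $L^p$ with $p$ finite \cite{CS}. In the uniform norm this can fail. Sisask \cite{Si} showed that it holds under a hypothesis on VC-dimension, and deduced an arithmetic regularity lemma and a polynomial Bogolyubov--Ruzsa theorem for the sets concerned. The purpose of this note is to give a simpler proof of his main theorem. The hypothesis is as follows.

\begin{defn}
A family of sets \emph{shatters} $X$ if each subset of $X$ is the intersection of $X$ with a member of the family. Its \emph{VC-dimension} is the size of a largest shattered set. For subsets $A,B$ of a group, $\vcd{A}{B}$ denotes the VC-dimension of $\{xA\cap B : x\in BA^{-1}\}$.
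\end{defn}

We write $\mu_B=1_B/\abs{B}$ and $g*h(x)=\sum_y g(y)h(y^{-1}x)$. The terminology for Bohr sets is recalled in Section~\ref{sec:bohr}.

\begin{theorem}[{Sisask \cite[Theorem 1.6]{Si}}]\label{thm:main}
Let $A,B,S$ be subsets of a finite abelian group $G$ with $\vcd{A}{B}\le d$ and $\abs{B+S}\le K\abs{B}$, where $d\in\N$. Put $\eta=\abs{B}/\abs{A}$. For every $\epsilon\in(0,1]$ there is a regular Bohr set $T$ of rank
\[ m\le Cd\epsilon^{-2}(\log K)\bigl(\log(2/\epsilon\eta)\bigr)^2+C\log(2\abs{G}/\abs{S}) \]
and radius at least $c\epsilon\eta^{1/2}/m$ such that
\[ \norm{\mu_B*1_{-A}(\cdot+t)-\mu_B*1_{-A}}_\infty\le\epsilon\qquad\text{for all } t\in T. \]
\end{theorem}

The proof in \cite{Si} obtains almost-periods from samples of $n$ points of $B$, by the method of Croot and Sisask \cite{CS}. Following Sanders \cite{Sa}, it then adds $k$ of them, with $k$ logarithmic, and applies Chang's lemma \cite{Ch}. Adding multiplies the error by $k$. To reach the stated rank one therefore needs the optimal bound $O(\sqrt{d/n})$ for the uniform sampling error. This is the deep input. It is taken from Talagrand \cite{Ta} and uses Haussler's packing lemma \cite{Ha}; the textbook route, through Dudley \cite{Du}, also combines chaining with a packing bound.

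There is a shorter argument based on the work of Alon, Fox and Zhao \cite{AFZ}; see \cite[Section 7]{Si}, and Conant and Terry \cite{CT} for later developments. It also uses a packing lemma, and it assumes that the translates of $B$ have bounded VC-dimension in the whole group. Thus it covers the case $B=A$, with better dependence on $\epsilon$, but does not give Theorem~\ref{thm:main}.

We shall use only the elementary inequality of Vapnik and Chervonenkis \cite{VC}, which loses a logarithm. We can afford this because, with randomly chosen almost-periods, the error grows like $\sqrt k$ instead of $k$. The closest earlier work here is that of Fei \cite{Fei}. He introduced the distribution of almost-periods used below, in the case $S=G$, and proved $\sqrt k$ growth in $L^q$ for finite $q$. His proof uses martingales along a walk with a uniformly random starting point, and his bound grows with $q$. We need an estimate at every starting point.

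Our new step supplies one, without martingales. Since the steps of the walk commute, any of the first $j$ steps can be regarded as the last. Consequently the error made at step $j$ is the sampling error of all $j$ samples taken together, which is smaller than that of one sample by a factor of about $\sqrt j$.

Sisask also proved a version for groups that need not be abelian.

\begin{theorem}[{Sisask \cite[Theorem 1.5]{Si}}]\label{thm:general}
Let $A,B,S$ be finite subsets of a group $G$ with $\vcd{A}{B}\le d$ and $\abs{SB}\le K\abs{B}$, where $d\in\N$. For every $\epsilon\in(0,1]$ and $k\in\N$ there is $T\subset S$ with $\abs{T}\ge 0.99K^{-Cdk^2/\epsilon^2}\abs{S}$ such that
\[ \abs{\mu_B*1_{A^{-1}}(tx)-\mu_B*1_{A^{-1}}(x)}\le\epsilon\qquad\text{for all } x\in G \text{ and } t\in(T^{-1}T)^k. \]
\end{theorem}

In \cite{Si} this is a step towards Theorem~\ref{thm:main}; our proof bypasses it. We nevertheless prove it as well. Here the simplification is more modest: we do use the optimal sampling bound, but derive it in half a page from Chang's lemma, with no packing or covering numbers.

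\subsection*{Paper layout}
Sections~\ref{sec:walk} and~\ref{sec:bohr} contain the whole proof of Theorem~\ref{thm:main}, including proofs of the three standard lemmas it uses. Section~\ref{sec:general} treats arbitrary groups. In Section~\ref{sec:improve} we combine the two arguments to save a logarithm in the rank.

\subsection*{Some notation}
Logarithms are natural, $\N=\{1,2,\dots\}$, and $c,C$ are positive absolute constants whose values may change. The sets $A,B,S$ are non-empty, and $B^{\otimes n}$ is a Cartesian power. Regarding $\mu_B$ as a measure, we put throughout
\[ f(x)=\mu_B*1_{A^{-1}}(x)=\mu_B(xA),\qquad \theta=\min(1,\abs{A}/\abs{B}), \]
so that $0\le f\le\theta$. Abelian groups are written additively, and then $f(x)=\mu_B(x+A)$.

Let $\cF=\{xA\cap B:x\in G\}\cup\{\emptyset\}$. This differs from the family defining $\vcd{A}{B}$ only by the empty set, so its VC-dimension is at most $d+1\le 2d$. The Sauer--Shelah lemma \cite{Sau,Sh} states that a family of VC-dimension at most $D$ has at most $\sum_{i\le D}\binom Ni$ distinct intersections with a set of $N$ points. This sum is at most $(eN/D)^D$ for $N\ge D$. Hence
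\begin{equation}\label{eq:sauer}
\abs{\{Y\cap X:Y\in\cF\}}\le (eN/2d)^{2d}\qquad\text{whenever } \abs{X}\le N \text{ and } N\ge 2d.
\end{equation}
This is our only use of VC-dimension.

\section{Proof of $L^\infty$-almost-periodicity along a random walk}\label{sec:walk}

We begin with the classical ghost-sample argument of \cite{VC}, stated for expectations.

\begin{lemma}\label{lem:vc}
Let $b_1,\dots,b_N$ be independent uniform elements of $B$, where $N\ge d$. Let $F$ be a random member of $\cF$, which may depend on them in any way. Put $p=\frac1N\sum_i\P(b_i\in F)$ and $q=\E\,\mu_B(F)$. Then
\[ (p-q)^2\le 4(p+q)\,\frac dN\log\frac{eN}d. \]
\end{lemma}

\begin{proof}
We may assume $p+q>0$. Take a second such sample $z_1,\dots,z_N$, independent of everything else, and put $w_i(Y)=1_Y(b_i)-1_Y(z_i)$. Swapping $b_i$ and $z_i$ changes the sign of $w_i$. So for real $\lambda$ and independent uniform signs $\sigma_i$,
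\[ \E\max_{Y\in\cF}\prod_i e^{\lambda w_i(Y)-\lambda^2w_i(Y)^2/2}
 =\E\max_{Y\in\cF}\prod_i e^{\lambda\sigma_i w_i(Y)-\lambda^2w_i(Y)^2/2}\le (eN/d)^{2d}. \]
Indeed, given both samples there are at most $(eN/d)^{2d}$ vectors $w(Y)$, by \eqref{eq:sauer}, and each product has mean at most $1$ because $\cosh u\le e^{u^2/2}$. Now take $Y=F$ on the left. Jensen's inequality and $w_i(F)^2\le 1_F(b_i)+1_F(z_i)$ give
\[ \lambda N(p-q)-\tfrac12\lambda^2N(p+q)\le 2d\log(eN/d). \]
Choose $\lambda=(p-q)/(p+q)$.
\end{proof}

The next result is the heart of the proof. For a character $\gamma$ we write $\widehat g(\gamma)=\sum_x g(x)\overline{\gamma(x)}$, and $\rho^{(k)}$ denotes the $k$-fold convolution of $\rho$.

\begin{theorem}\label{thm:walk}
Let $G,A,B,S$ be as in Theorem~\ref{thm:main}, and let $n\ge d$ be an integer. There is a probability measure $\rho$ on $G$ with $\widehat\rho\ge0$ and $\norm{\rho}_\infty\le K^n/\abs{S}$ such that, for every $k\in\N$,
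\[ \norm{f*\rho^{(k)}-f}_\infty^2\le 32\,\theta\,\frac{dk}{n}\log\frac{ekn}{d}. \]
\end{theorem}

\begin{proof}
Consider the map $S\times B^{\otimes n}\to(S+B)^{\otimes n}$ that sends $(s,\vec b)$ to $s+\vec b$, where $s$ is added to every entry. Choose $(s,\vec b)$ uniformly, and then choose $(s',\vec b')$ uniformly from the same fibre. Let $\rho$ be the law of $t=s'-s$. Given the fibre, the two pairs are independent and identically distributed. Therefore
\begin{equation}\label{eq:uniform}
\vec b\quad\text{and}\quad \vec b-t=\vec b'\quad\text{are both uniform on } B^{\otimes n}.
\end{equation}
For the same reason $\rho$ is symmetric and $\widehat\rho(\gamma)=\E\,\abs{\E(\gamma(s)\mid s+\vec b)}^2\ge0$. Given $(s,\vec b)$, at most one point of its fibre produces any prescribed value of $t$, so
\[ \norm{\rho}_\infty\le\E\,\frac1{\abs{\text{fibre}}}=\frac{\text{number of non-empty fibres}}{\abs{S}\abs{B}^n}\le\frac{K^n}{\abs{S}}. \]

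Now fix $x\in G$, take independent copies $(t_1,\vec b_1),\dots,(t_k,\vec b_k)$ of $(t,\vec b)$, and put
\[ x_j=x+t_1+\dots+t_j,\qquad u_j=\E f(x_j). \]
Thus $u_0=f(x)$ and $u_k=f*\rho^{(k)}(x)$. For $1\le j\le k$, apply Lemma~\ref{lem:vc} to the set $F=(x_j+A)\cap B$ and the pooled sample consisting of all $jn$ entries of $\vec b_1,\dots,\vec b_j$. By definition $q=u_j$.

We claim that $p=u_{j-1}$. If $\beta$ is an entry of $\vec b_i$ with $i\le j$, then
\[ \beta\in x_j+A\iff \beta-t_i\in(x_j-t_i)+A. \]
By \eqref{eq:uniform}, $\beta-t_i$ is uniform on $B$. The point $x_j-t_i$ is $x$ plus the other $j-1$ steps, so it is independent of $\beta-t_i$ and has the law of $x_{j-1}$. The event therefore has probability $\E\,\mu_B(x_{j-1}+A)=u_{j-1}$, which proves the claim.

Since $p+q\le2\theta$, the lemma gives
\begin{equation}\label{eq:step}
(u_j-u_{j-1})^2\le\frac{8\theta d}{jn}\log\frac{ekn}{d}.
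\end{equation}
Take square roots and sum, using $\sum_{j\le k}j^{-1/2}\le2\sqrt k$.
\end{proof}

\section{Bohr sets and the main theorem}\label{sec:bohr}

What remains is the Fourier argument of Sanders \cite{Sa}, used much as in \cite{Si,Fei}.

\begin{defn}
For a set $\Lambda$ of $m$ characters, the \emph{Bohr set} of \emph{rank} $m$ and \emph{radius} $r$ is
\[ \Bohr(\Lambda,r)=\{t\in G:\abs{\lambda(t)-1}\le r\text{ for every }\lambda\in\Lambda\}. \]
It is \emph{regular} if $\abs{\Bohr(\Lambda,(1+\tau)r)}/\abs{\Bohr(\Lambda,r)}$ is within $12m\abs\tau$ of $1$ for all $\abs\tau\le1/12m$. We call $\Lambda$ \emph{dissociated} if $\prod_{\lambda\in\Lambda}\lambda^{e_\lambda}\ne1$ for every non-zero $(e_\lambda)\in\{0,\pm1\}^\Lambda$.
\end{defn}

We need two standard lemmas. The first is a form of Chang's lemma \cite{Ch}, with the usual Riesz product proof (compare \cite[Chapter 4]{TV}).

\begin{lemma}\label{lem:chang}
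If $\rho$ is a probability measure on a finite abelian group $G$ with $\norm\rho_\infty\le M/\abs G$, and $\Lambda$ is dissociated, then $\sum_{\lambda\in\Lambda}(\re\widehat\rho(\lambda))^2\le2\log M$.
\end{lemma}

\begin{proof}
Put $a_\lambda=\re\widehat\rho(\lambda)$ and $Q=\sum a_\lambda^2$. By Jensen's inequality, and the convexity bound $e^{au}\le\cosh a+u\sinh a$ for $\abs u\le1$,
\[ e^{Q}\le\sum_t\rho(t)\prod_\lambda e^{a_\lambda\re\lambda(t)}\le M\,\E_{t\in G}\prod_\lambda\bigl(\cosh a_\lambda+\re\lambda(t)\sinh a_\lambda\bigr). \]
Expand the product using $\re\lambda=(\lambda+\lambda^{-1})/2$. By dissociativity its mean is $\prod\cosh a_\lambda\le e^{Q/2}$.
\end{proof}

The second is due to Bourgain \cite{Bo}, and serves only to make the final Bohr set regular.

\begin{lemma}\label{lem:regular}
If $\abs\Lambda=m\ge1$ and $r>0$, then $\Bohr(\Lambda,e^ur)$ is regular for some $u\in[-2,0]$.
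\end{lemma}

\begin{proof}
The function $\phi(u)=\log\abs{\Bohr(\Lambda,e^ur)}$ is non-decreasing. On $\Bohr(\Lambda,er)$ each $\lambda$ takes values in an arc of length at most $\pi er$, which we cut into $172$ arcs of length at most $e^{-3}r$. Points that select the same $m$ arcs differ by an element of $\Bohr(\Lambda,e^{-3}r)$. Hence $\phi(1)-\phi(-3)\le m\log172<6m$.

For $\abs\tau\le1/12m$ we have $\abs{(1+\tau)^{8m}-1}\le12m\abs\tau$. So if regularity fails at $u\in[-2,0]$, then $\phi$ has average slope greater than $8m$ between $u$ and some $u+\log(1+\tau)$. Enlarging this interval slightly, we find $u\in(a,b)\subset(-3,1)$ with $\phi(b)-\phi(a)>8m(b-a)$. Suppose such intervals cover $[-2,0]$, and take a minimal finite subcover, ordered from left to right. Alternate intervals are disjoint, and one of the two alternating families has total length at least $1$. Then $\phi(1)-\phi(-3)>8m$, a contradiction.
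\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\epsilon\ge\theta$ we may take $T=G$, the Bohr set of the trivial character with any radius. So assume $\epsilon<\theta$. Then $L=\log(2/\epsilon\eta)>\log2$. Noting that $\eta\theta=\min(1,\eta)$, put
\[ k=\lceil\log_2(4/\epsilon\eta\theta)\rceil,\qquad n=d\,\lceil10^4\,\theta k^2/\epsilon^2\rceil. \]
Since $k\le C(L+\log(1/\theta))$, we have $\theta k^2\le CL^2$ and so $n\le Cd\epsilon^{-2}L^2$. Since $4/\epsilon\le2^k$, we have $\log(ekn/d)\le13k$. Thus Theorem~\ref{thm:walk} gives a measure $\rho$ for which $g=f*\rho^{(k)}$ satisfies $\norm{g-f}_\infty\le\epsilon/4$.

Let $\Gamma=\{\gamma:\widehat\rho(\gamma)\ge1/2\}$. Let $\Lambda$ consist of a maximal dissociated subset of $\Gamma$ together with the trivial character. By Lemma~\ref{lem:chang},
\[ m=\abs\Lambda\le1+8n\log K+8\log(\abs G/\abs S), \]
which is within the required bound. By Lemma~\ref{lem:regular} there is a regular Bohr set $T=\Bohr(\Lambda,r)$ with $\epsilon\eta^{1/2}/15m\le r\le\epsilon\eta^{1/2}/2m$.

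Let $t\in T$. By maximality each $\gamma\in\Gamma$ is a product of at most $m$ elements of $\Lambda\cup\Lambda^{-1}$, so $\abs{\gamma(t)-1}\le mr$. For the other characters, $0\le\widehat\rho(\gamma)<1/2$. Hence, for every $\gamma$,
\[ \widehat\rho(\gamma)^k\abs{\gamma(t)-1}\le\max(mr,2^{1-k})\le\tfrac12\epsilon\eta^{1/2}. \]
The Cauchy--Schwarz inequality and Parseval's identity give $\E_\gamma\abs{\widehat f(\gamma)}\le\norm{\mu_B}_2\norm{1_A}_2=\eta^{-1/2}$. So, by Fourier inversion, for every $x\in G$,
\[ \abs{g(x+t)-g(x)}\le\E_\gamma\,\abs{\widehat f(\gamma)}\,\widehat\rho(\gamma)^k\abs{\gamma(t)-1}\le\epsilon/2. \]
Together with $\norm{g-f}_\infty\le\epsilon/4$, this gives $\abs{f(x+t)-f(x)}\le\epsilon$.
\end{proof}

\begin{remark}
When $\abs B\le\abs A$ we have $\theta=1$. We keep track of $\theta$ because $k$ need not be $O(L)$ when $\eta$ is close to $1/\epsilon$. The factor $\theta$ secures the stated rank in that range too.
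\end{remark}

\section{Arbitrary groups}\label{sec:general}

Pooling requires commutativity, so for Theorem~\ref{thm:general} we return to the optimal uniform law \cite{Du,Ta}. Our proof reveals the worst set one sample point at a time. The dyadic sum at the end is a form of chaining. Chaining was combined with information inequalities in \cite{AAV,HGKS}, and the use of entropy to predict a label from earlier ones appears in \cite{HKS}.

For a tuple $\vec b=(b_1,\dots,b_n)$, write $\mu_{\vec b}(Y)=\frac1n\sum_i1_Y(b_i)$.

\begin{proposition}\label{prop:sharp}
If $\vec b$ is uniform on $B^{\otimes n}$, then $\E\max_{Y\in\cF}\abs{\mu_{\vec b}(Y)-\mu_B(Y)}\le C\sqrt{d/n}$.
\end{proposition}

\begin{proof}
With $w_i$ and $\sigma_i$ as in Lemma~\ref{lem:vc}, put $R=\E\max_Y\sum_i\sigma_i1_Y(b_i)$. For either sign, Jensen's inequality and swapping give
\[ \E\max_Y\pm\bigl(\mu_{\vec b}(Y)-\mu_B(Y)\bigr)\le\frac1n\,\E\max_Y\sum_i\sigma_iw_i(Y)\le\frac{2R}n. \]
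Both maxima on the left are non-negative, as $\emptyset\in\cF$. So it suffices to show that $R\le C\sqrt{dn}$.

Fix an ordering of $\cF$, let $F$ be the first set attaining the maximum in $R$, and put $v_i=1_F(b_i)$. The triples $(b_i,\sigma_i,v_i)$ are exchangeable. Give random vectors the inner product $\langle y,y'\rangle=\E\sum_iy_iy_i'$, so that $R=\langle\sigma,v\rangle$. Let $P_m$ be conditional expectation given $\vec b$ and $v_1,\dots,v_m$, and let $H_m=H(v_1,\dots,v_m\mid\vec b)$ be the conditional Shannon entropy. For $m>n$ put $P_m=P_n$ and $H_m=H_n$. We claim that
\begin{equation}\label{eq:two}
\norm{P_m\sigma}^2\le2H_m\qquad\text{and}\qquad\norm{v-P_mv}^2\le nH_m/m.
\end{equation}

For the first bound, condition on $\vec b$ and then on a value of $(v_1,\dots,v_m)$ of conditional probability $\alpha$. Now $\sigma$ is uniform on a subset of density $\alpha$ of the group $\{\pm1\}^n$, whose coordinate functions are dissociated. Lemma~\ref{lem:chang} gives $\sum_i(P_m\sigma_i)^2\le2\log(1/\alpha)$, and we take expectations.

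For the second, coordinates $j\le m$ contribute nothing. The variance of a bit is at most its entropy, since $p(1-p)\le p\log(1/p)$. So for $i\le m<j\le n$,
\[ \E(v_j-P_mv_j)^2\le H(v_j\mid\vec b,v_1,\dots,v_m)\le H(v_j\mid\vec b,v_1,\dots,v_{i-1})=H(v_i\mid\vec b,v_1,\dots,v_{i-1}), \]
the last step by exchangeability. By the chain rule, the average of the right side over $i$ is $H_m/m$. This proves \eqref{eq:two}.

Put $D=2d$. By \eqref{eq:sauer}, $H_m\le(l+1)D$ when $m=2^lD$. The $P_m$ are nested orthogonal projections with $P_nv=v$, so telescoping and Cauchy--Schwarz give
\[ R=\langle P_D\sigma,v\rangle+\sum_{m=D,2D,4D,\dots}\langle P_{2m}\sigma,v-P_mv\rangle
\le\sqrt{2Dn}\,\Bigl(1+\sum_{l\ge0}(l+2)2^{-l/2}\Bigr).\qedhere \]
\end{proof}

The deduction of the theorem is the pigeonhole argument of \cite{CS,Si}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $n=\lceil Cdk^2/\epsilon^2\rceil$ with $C$ large. Call $\vec b\in B^{\otimes n}$ \emph{good} if $\abs{\mu_{\vec b}(xA)-f(x)}\le\epsilon/2k$ for all $x\in G$. By Proposition~\ref{prop:sharp} and Markov's inequality, at least $0.99\abs B^n$ tuples are good. The map $(s,\vec b)\mapsto s\vec b$ on $S\times B^{\otimes n}$ takes at most $K^n\abs B^n$ values. Hence there is a tuple $\vec y$ for which $T=\{s\in S:s^{-1}\vec y\text{ is good}\}$ has size at least $0.99K^{-n}\abs S$.

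For $s\in T$, the value $f(s^{-1}x)$ is within $\epsilon/2k$ of $\mu_{s^{-1}\vec y}(s^{-1}xA)=\mu_{\vec y}(xA)$, which does not depend on $s$. So $\abs{f(r^{-1}x)-f(s^{-1}x)}\le\epsilon/k$ for all $r,s\in T$ and $x\in G$. Replace $x$ by $sx$, and apply the resulting inequality $k$ times.
\end{proof}

\section{Improving the rank}\label{sec:improve}

In Section~\ref{sec:bohr} the gain from pooling paid for the logarithm in Lemma~\ref{lem:vc}. With Proposition~\ref{prop:sharp} in hand, it can be kept instead.

\begin{theorem}
If $\eta\le1$, then Theorem~\ref{thm:main} holds with
\[ m\le Cd\epsilon^{-2}(\log K)\log(2/\epsilon\eta)+C\log(2\abs G/\abs S). \]
\end{theorem}

\begin{proof}
In the setting of Lemma~\ref{lem:vc}, Proposition~\ref{prop:sharp} gives $\abs{p-q}\le C\sqrt{d/N}$. So \eqref{eq:step} can be replaced by $(u_j-u_{j-1})^2\le Cd/jn$, and then $\norm{f*\rho^{(k)}-f}_\infty\le C\sqrt{dk/n}$. Repeat the proof of Theorem~\ref{thm:main} with the same $k$, which is now at most $C\log(2/\epsilon\eta)$, and with $n=d\lceil Ck/\epsilon^2\rceil$.
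\end{proof}

\section{Conclusion}

\subsection*{Weaker hypotheses}
All the results above hold for any pair $A,B$ satisfying the counting bound \eqref{eq:sauer}. For Theorem~\ref{thm:main}, this bound is needed only on sets of at most $2kn$ points.

\subsection*{A question}
The remaining factor $\log(2/\epsilon\eta)$ is the number of steps the walk takes to suppress the characters outside $\Gamma$. Can it be removed, leaving a bound on the rank that does not depend on $\abs B/\abs A$?

\begin{thebibliography}{99}

\bibitem{AFZ} N. Alon, J. Fox and Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. 2019:3.

\bibitem{AAV} A. Asadi, E. Abbe and S. Verd\'u, \emph{Chaining mutual information and tightening generalization bounds}, Advances in Neural Information Processing Systems, 2018.

\bibitem{Bo} J. Bourgain, \emph{On triples in arithmetic progression}, Geom. Funct. Anal. 9 (1999), 968--984.

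\bibitem{Ch} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. 113 (2002), 399--419.

\bibitem{CT} G. Conant and C. Terry, \emph{Stabilizers and NIP arithmetic regularity}, arXiv:2509.04271.

\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010), 1367--1396.

\bibitem{Du} R. M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. 6 (1978), 899--929.

\bibitem{Fei} Y. Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.

\bibitem{HGKS} H. Hafez-Kolahi, Z. Golgooni, S. Kasaei and M. Soleymani, \emph{Conditioning and processing: techniques to improve information-theoretic generalization bounds}, Advances in Neural Information Processing Systems, 2020.

\bibitem{Ha} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A 69 (1995), 217--232.

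\bibitem{HKS} D. Haussler, M. Kearns and R. Schapire, \emph{Bounds on the sample complexity of Bayesian learning using information theory and the VC dimension}, Machine Learning 14 (1994), 83--113.

\bibitem{Sa} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE 5 (2012), 627--655.

\bibitem{Sau} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.

\bibitem{Sh} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. 41 (1972), 247--261.

\bibitem{Si} O. Sisask, \emph{Convolutions of sets with bounded VC-dimension are uniformly continuous}, Discrete Anal. 2021:1; arXiv:1802.02836.

\bibitem{Ta} M. Talagrand, \emph{Sharper bounds for Gaussian and empirical processes}, Ann. Probab. 22 (1994), 28--76.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

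\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\end{thebibliography}

\end{document}
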